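\documentclass[12pt,twoside,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,cite,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}
\title[The critical damping exponent]{The critical damping exponent for a chemotaxis-growth system with indirect signal production}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{chemotaxis system - indirect signal production - logistic source - finite time blowup - critical exponent}
\subjclass{35B44 - 35B33 - 35M33 - 35Q92}

\begin{abstract}
Finite time blowup is shown to occur in a fully parabolic chemotaxis system in which the signal is released by an immobile species, while the motile species is subject to the logistic source $\lambda u-\mu u^\alpha$. In every smooth bounded domain of $\R^3$, and in balls of any dimension $n\ge3$, all solutions are global if and only if $\alpha\ge\min\{n/2,2\}$, whatever the other coefficients. In particular, the boundedness theorems of Li \& Tao and Ren \& Liu are optimal in dimensions three and four. In dimension three no symmetry is required, the blowup point may be prescribed, and the data leading to blowup are dense. Near the critical exponent the blowup rates are identified and no mass concentrates.
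\end{abstract}

\maketitle

\section{Introduction}\label{s1}

In the model of Strohm, Tyson \& Powell \cite{STP} for the mountain pine beetle, flying beetles with density $u$ are attracted by a pheromone with concentration $w$. The pheromone is emitted by nesting beetles, which have density $v$ and do not move. We study the following version, in which the flying population obeys a logistic law:
\begin{subequations}\label{a1}
\begin{align}
\partial_t u&=\mathrm{div}(\nabla u-u\nabla w)+\lambda u-\mu u^\alpha &&\text{in }(0,\infty)\times\Omega,\label{a1a}\\
\nu\varepsilon\partial_t v&=u-v&&\text{in }(0,\infty)\times\Omega,\label{a1b}\\
\nu\partial_t w&=D\Delta w-\delta w+v&&\text{in }(0,\infty)\times\Omega,\label{a1c}\\
\nabla u\cdot\mathbf n&=\nabla w\cdot\mathbf n=0&&\text{on }(0,\infty)\times\partial\Omega,\\
(u,v,w)(0)&=(u^{in},v^{in},w^{in})&&\text{in }\Omega.
\end{align}
\end{subequations}
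The set $\Omega\subset\R^n$ is a smooth bounded domain, $\nu,\varepsilon,D,\delta,\mu>0$, $\lambda\ge0$, and $\alpha>1$.

The basic question about such systems is how far the delay in the production of the signal prevents the collapse known for the Keller-Segel system. For $n=2$ and $\lambda=\mu=0$, collapse is postponed to infinite time. This was discovered by Tao \& Winkler \cite{TW} for radial solutions to a simplified model. Lauren\c{c}ot \cite{La} proved it for \eqref{a1} in arbitrary planar domains by means of a Liapunov functional. In higher dimensions, unbounded radial solutions to the simplified model, still without damping, are obtained in \cite{FLT,JL}.

For $\mu>0$ the available results all exclude blowup. Hu \& Tao \cite{HT} showed that any quadratic damping keeps solutions bounded when $n=3$. Li \& Tao \cite{LT} extended this to $\alpha>n/2$ and $n\ge2$, and Ren \& Liu \cite{RL} to $\alpha=n/2$ and $n\ge3$. To our knowledge, no unbounded solution to \eqref{a1} has been found for any $\mu>0$ and $\alpha>1$, so that it was not known whether a condition on $\alpha$ is needed at all; see also the discussion in \cite{Xu}. When the signal is produced directly, blowup in spite of logistic damping is established for parabolic-elliptic systems in \cite{Wi11,Wi18,Fu,LWZ}, and the fully parabolic case is the subject of the recent preprint \cite{FP}.

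In this paper we determine the critical exponent of \eqref{a1} in every dimension $n\ge3$. It is
\[
\alpha_c:=\min\{n/2,\,2\}.
\]
Let $\mathcal I$ be the set of non-negative triples $(u,v,w)\in C^3(\bar\Omega;\R^3)$ such that $\nabla u\cdot\mathbf n=\nabla w\cdot\mathbf n=0$ on $\partial\Omega$. For data in $\mathcal I$, we denote the maximal existence time of the classical solution by $T_m$.

\begin{theorem}\label{th1}
Let $n\ge3$.
\begin{itemize}
\item[(a)] If $\alpha\ge\alpha_c$, then $T_m=\infty$ for all data in $\mathcal I$. The solutions are bounded, except possibly when $n\ge5$, $\alpha=2$, and $\mu D\le(n-4)/(n-2)$.
\item[(b)] Let $1<\alpha<\alpha_c$. Assume that $n=3$, or that $\Omega$ is a ball, or that $n=4$ and $\alpha>4/3$. Then there are data in $\mathcal I$ for which $T_m<\infty$.
\end{itemize}
\end{theorem}

Part~(a) is due to \cite{HT,LT,RL} when $\alpha\ge n/2$; see also \cite{YW} for large quadratic damping and an elliptic signal equation. We include a short proof in order to have the whole dichotomy. Our main contribution is part~(b), which follows from a more precise statement. We construct singularities of codimension $d\le n$, where
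\begin{equation}\label{a2}
d=3\ \text{ and }\ 1<\alpha<\tfrac32,\qquad\text{or}\qquad d=4\ \text{ and }\ \tfrac43<\alpha<2.
\end{equation}
Fix $x_0\in\Omega$. If $n=d$, we set $\Gamma:=\{x_0\}$, we assume nothing more on $\Omega$, and every function is called \emph{invariant}. If $n>d$, we write $x=(x',x'')\in\R^{d-1}\times\R^{n-d+1}$, and \emph{invariant} means invariant under orthogonal transformations of $x''$. In that case we assume that $\Omega$ is invariant and $x_0''\ne0$, and $\Gamma$ is the orbit of $x_0$, a sphere of dimension $n-d$.

\begin{theorem}\label{th2}
Assume \eqref{a2}. Let $(u_0,v_0,w_0)\in\mathcal I$ be invariant, $p\in(1,d/2)$, and $\tau>0$. There are invariant data in $\mathcal I$ such that
\begin{equation}\label{a3}
\|u^{in}-u_0\|_p+\|v^{in}-v_0\|_p+\|w^{in}-w_0\|_{W_p^2}<\tau\qquad\text{and}\qquad T_m<\tau,
\end{equation}
and the corresponding solution has the following properties.
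\begin{itemize}
\item[(a)] The blowup set of $u$ is $\Gamma$. There are $C,\kappa>0$ and a function $\ell(t)$ decreasing to zero as $t\to T_m$ such that, with $\rho:=\ell(t)+\dist(x,\Gamma)$,
\[
\left|v-\frac D{\ell^2}V\Big(\frac{\dist(x,\Gamma)}{\ell}\Big)\right|\le C\rho^{\kappa-2},\qquad |w+\gamma\ln\rho|\le C,\qquad u\le C\rho^{-3}
\]
in $[0,T_m)\times\Omega$. The positive radial function $V$ and the number $\gamma>4$ depend only on $d$, see Lemma~\ref{lemW}.
\item[(b)] If $\alpha>2d/(d+2)$, then $u$ is bounded in $L_q(\Omega)$ for each $q\in[1,\alpha)$, and
\[
\lim_{t\to T_m}\frac{\ln\|v(t)\|_\infty}{|\ln(T_m-t)|}=\frac{2\alpha}{d-2\alpha},\qquad
\limsup_{t\to T_m}\frac{\ln\|u(t)\|_\infty}{|\ln(T_m-t)|}=\frac{d}{d-2\alpha}.
\]
\end{itemize}
\end{theorem}

The mechanism is as follows. A colony of nesting beetles of width $\ell$ and density $\ell^{-2}$ creates the logarithmic potential $w\approx-\gamma\ln\rho$. Since $\gamma>d-2$, it draws in a flux of flying beetles of order one, however small $\ell$ is. The damping removes this flux only once $u^\alpha\ell^d\approx1$ in the colony. Then \eqref{a1b} becomes $(\ell^{-2})'\approx\ell^{-d/\alpha}$, and $\ell$ vanishes in finite time precisely when $\alpha<d/2$. Meanwhile $u$ stays almost proportional to $e^w$ in the colony. Hence the damping affects the speed of the collapse but not its shape, which is governed by $-\Delta\partial_tw=e^w$ after a change of time.

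The proof follows this description. A self-similar solution of the reduced equation is built in Section~\ref{s3}. The influx and the relaxation of $u$ to a multiple of $e^w$ are quantified in Section~\ref{s4}, with the help of truncated and localized forms of the term $\int(u\ln u-uw)$ in the Liapunov functional of \cite{La}. The finitely many unstable directions are handled by Brouwer's theorem in Section~\ref{s5}.

Three of the tools are borrowed. The unknown $ue^{-w}$ is classical in taxis models, see \cite{FT}. The topological selection of data goes back to \cite{BK,MZ}, and is used without any knowledge of the unstable spectrum in \cite{MRRS}. Lifting a point singularity to a sphere is an idea of \cite{Ra}, which is applied to the Keller-Segel system in \cite{HNS,BDPM}.

\section{Global existence}\label{s2}

Measuring $t$, $x$, and $(u,v)$ in units of $\nu\varepsilon$, $\sqrt{\nu\varepsilon}$, and $D/(\nu\varepsilon)$, and renaming the coefficients, we replace \eqref{a1b}-\eqref{a1c} from now on by
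\begin{equation}\label{b0}
\partial_tv=u-v,\qquad \nu\partial_tw=\Delta w-\delta w+v .
\end{equation}
When $\alpha=2$, the new value of $\mu$ is $\mu D$. We put $\mathcal J_iF(x):=\int_\Omega|x-\bar x|^{i-n}F(\bar x)\dd\bar x$ for $i=1,2$. We shall use that the Neumann kernel $G$ of \eqref{b0} satisfies \cite[Chapter~3]{Da}
\begin{equation}\label{heat}
0\le G(t,x,\bar x)\le Ct^{-n/2}e^{-|x-\bar x|^2/(Ct)},\qquad 0<t\le1 .
\end{equation}

\subsection{Local existence}

The next statement is standard. It follows from a contraction argument for $(u,v,w)$ in $C\times C\times C^1$ and Schauder estimates; see \cite{Am,HT,La}.

\begin{proposition}\label{loc}
For data in $\mathcal I$, \eqref{a1} has a unique maximal non-negative classical solution on $[0,T_m)\times\bar\Omega$. If $T_m<\infty$, then $u$ is unbounded. The time $T_m$ is lower semicontinuous with respect to the data, and the solution depends continuously on the data, uniformly on compact subsets of $[0,T_m)\times\bar\Omega$.
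\end{proposition}

By uniqueness, invariant data give invariant solutions. The function $z:=ue^{-w}$ satisfies homogeneous Neumann conditions and
\begin{equation}\label{b1}
\mathcal Pz:=\partial_tz-\mathcal Lz+z\left[\partial_tw-\lambda+\mu(ze^w)^{\alpha-1}\right]=0,\qquad\mathcal L:=\Delta+\nabla w\cdot\nabla .
\end{equation}
With $w$ regarded as given, $\mathcal P$ obeys the comparison principle.

\begin{lemma}\label{lemz}
Let $C_0:=\|\partial_tw(0)\|_\infty$. Then $\partial_tw\ge-w-C_0$ and $z\le C_1$ in $[0,T_m)\times\Omega$, where $C_1$ depends only on $\lambda$, $\mu$, $\alpha$, and upper bounds for $C_0$ and $\|z(0)\|_\infty$.
\end{lemma}

\begin{proof}
The function $q:=\partial_tw+w$ is a mild solution to $\nu\partial_tq=\Delta q-\delta q+u$ with Neumann conditions, so that $q\ge-C_0$. A constant $C_1$ is then a supersolution to \eqref{b1} as soon as $\mu C_1^{\alpha-1}e^{(\alpha-1)s}\ge\lambda+C_0+s$ for all $s\ge0$.
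\end{proof}

\subsection{Estimates in $L_{n/2}(\Omega)$}

In this subsection the constants do not depend on time. By \eqref{b0} and Young's inequality,
\begin{equation}\label{b2}
\ddt\|v\|_q^q+\|v\|_q^q\le\|u\|_q^q,\qquad q\ge1 .
\end{equation}
Thus $Y:=\|u\|_1+\frac\mu2\|v\|_\alpha^\alpha$ satisfies $Y'+Y\le(\lambda+1)\|u\|_1-\frac\mu2\|u\|_\alpha^\alpha\le C$. Consequently $\|u\|_1$, $\|v\|_\alpha$, and $\|w\|_1$ are bounded. Next, $v(s)\le e\,v(t)$ for $(t-1)_+\le s\le t$. Duhamel's formula on this interval and \eqref{heat} give
\begin{equation}\label{b3}
w(t)\le C+C\mathcal J_2v(t).
\end{equation}

\begin{lemma}\label{crit}
If $\|v\|_{n/2}$ is bounded on $[0,T)$ for some $T\le T_m$, then $u$, $v$, and $w$ are bounded in $[0,T)\times\Omega$.
\end{lemma}

\begin{proof}
According to \cite{He}, $\int_\Omega\exp\big(c|\mathcal J_2F|^{n/(n-2)}\big)\dd x\le C$ whenever $\|F\|_{n/2}\le1$. As $n/(n-2)>1$, \eqref{b3} shows that $e^w$ is bounded in $L_n(\Omega)$. So are $u$ and $v$, by Lemma~\ref{lemz} and \eqref{b2}. Now $w$ is bounded by \eqref{b3}, hence $u$ by Lemma~\ref{lemz}, and hence $v$.
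\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}~(a)]
If $\alpha\ge n/2$, Lemma~\ref{crit} applies at once. Otherwise $n\ge5$ and $\alpha\ge2$. Set $p:=n/2-1$ and $\theta:=(p-1)/p=(n-4)/(n-2)$. Then
\[
\frac1p\ddt\|u\|_p^p\le-\theta\int_\Omega u^p\Delta w\dd x+\lambda\|u\|_p^p-\mu\int_\Omega u^{p+\alpha-1}\dd x .
\]
Lemma~\ref{lemz} gives $-\Delta w\le v+\nu(w+C_0)$. Splitting the kernel in \eqref{b3} gives $\|w\|_{p+1}\le\eta\|v\|_{p+1}+C(\eta)$ for all $\eta>0$. Let $\mu':=\mu$ if $\alpha=2$ and $\mu':=1$ if $\alpha>2$. For each $\eta>0$ we obtain
\[
\frac1p\ddt\|u\|_p^p+\|u\|_p^p\le(\theta+\eta)\|u\|_{p+1}^p\|v\|_{p+1}-(\mu'-\eta)\|u\|_{p+1}^{p+1}+C(\eta).
\]
We add $b$ times \eqref{b2} with $q=p+1=n/2$ and put $Y:=\|u\|_p^p/p+b\|v\|_{p+1}^{p+1}$. If $\mu'>\theta$, we choose $\eta=(\mu'-\theta)/3$ and $b=(\theta+2\eta)/(p+1)$. Young's inequality then yields $Y'+cY\le C$ with $c>0$. In any case, the choice $\eta=b=\mu'/3$ yields $Y'\le C(1+Y)$. We conclude with Lemma~\ref{crit} and Proposition~\ref{loc}.
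\end{proof}

\section{A self-similar profile}\label{s3}

From now on we assume \eqref{a2}. Radial functions on $\R^d$ are identified with functions of $|y|$, and $\langle y\rangle:=(1+|y|^2)^{1/2}$.

\begin{lemma}\label{lemW}
There are smooth radial functions $W$ and $V>0$ on $\R^d$ such that
\begin{equation}\label{c1}
-\Delta W=V,\qquad 2V+y\cdot\nabla V=e^W,\qquad W(0)=0 .
\end{equation}
The function $h:=-y\cdot\nabla W$ increases with $|y|$ from $0$ to a finite limit $\gamma>4$, and
\begin{equation}\label{c2}
|W+\gamma\ln\langle y\rangle|+\langle y\rangle|\nabla W|+\langle y\rangle^2\big(V+|D^2W|\big)\le C .
\end{equation}
\end{lemma}

\begin{proof}
The Volterra system
\[
V(r)=\int_0^1se^{W(rs)}\dd s,\qquad W'(r)=-r\int_0^1s^{d-1}V(rs)\dd s,\qquad W(0)=0
\]
has a local solution. It is global because $W\le0$, and smooth on $\R^d$ by elliptic regularity. Let $A:=r^2e^W$ and $B:=r^2V$, and denote differentiation with respect to $s=\ln r$ by a dot. Then
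\[
\dot A=(2-h)A,\qquad\dot B=A,\qquad\dot h=B-(d-2)h,
\]
and the three functions vanish at $s=-\infty$. Thus $B$ and $h(s)=\int_0^\infty e^{-(d-2)s'}B(s-s')\dd s'$ are increasing.

If $h\le2$ everywhere, then $A$ is non-decreasing, so that $B$ and $h$ are unbounded, a contradiction. Hence $h$ exceeds $2$ and $A$ decays exponentially as $s\to\infty$. It follows that $h$ and $B$ converge exponentially fast to finite limits $\gamma$ and $(d-2)\gamma$. This gives \eqref{c2}. Finally,
\[
0=\int_\R\dot A\dd s=\int_\R(2-h)\big(\ddot h+(d-2)\dot h\big)\dd s=\int_\R\dot h^2\dd s+(d-2)\Big(2\gamma-\frac{\gamma^2}2\Big),
\]
whence $\gamma>4$.
\end{proof}

We turn to the linearization around this profile. Let $X:=L_{2d/3}(\R^d)$, let $\Phi$ be the Newton kernel of $\R^d$, and set
\[
\mathcal Kg(y):=\int_{\R^d}\big[\Phi(y-\bar y)-\Phi(\bar y)\big]g(\bar y)\dd\bar y,\qquad g\in X .
\]
The kernel in brackets belongs to the dual of $X$. H\"older's inequality and scaling give
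\begin{equation}\label{c3}
-\Delta\mathcal Kg=g,\qquad\mathcal Kg(0)=0,\qquad|\mathcal Kg(y)-\mathcal Kg(\bar y)|\le C\|g\|_X|y-\bar y|^{1/2}.
\end{equation}
The formula $S_0(\sigma)g:=e^{-2\sigma}g(e^{-\sigma}\cdot)$ defines a strongly continuous semigroup on $X$ with norm $e^{-\sigma/2}$. Let $S$ be the semigroup obtained by adding the bounded operator $e^W\mathcal K$ to its generator.

\begin{lemma}\label{lemS}
There are $\omega>0$ and a projection $P$ of finite rank on $X$ which commutes with $S$, such that
\[
\|S(\sigma)(1-P)\|\le Ce^{-\omega\sigma},\qquad\sigma\ge0 .
\]
On $PX$ the semigroup extends to a group, and $\|S(-\sigma)P\|$ grows at most polynomially as $\sigma\to\infty$. Moreover, there is a subspace $X_0\subset C_c^\infty(\R^d)$ such that $P:X_0\to PX$ is an isomorphism.
\end{lemma}

\begin{proof}
The operator $e^W\mathcal K$ is compact by \eqref{c2}, \eqref{c3}, and the Arzel\`a-Ascoli theorem. We use two facts from \cite[Section~V.3]{EN}. First, a compact perturbation of the generator of an exponentially stable semigroup generates a quasi-compact semigroup. Second, the spectrum of the generator of a quasi-compact semigroup in the closed right half-plane consists of finitely many eigenvalues of finite algebraic multiplicity, and the semigroup decays exponentially on the complementary spectral subspace. We take for $P$ the spectral projection associated with these eigenvalues. The last claim holds since $P(C_c^\infty(\R^d))$ is dense in the finite-dimensional space $PX$.
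\end{proof}

We now fix
\begin{equation}\label{c4}
\beta_*:=\min\Big\{\frac d\alpha-2,\frac{d-2}2\Big\}\in(0,1],\qquad 0<4\kappa<\min\Big\{\omega,\frac{\beta_*}{100}\Big\}.
\end{equation}

\section{Solutions close to the profile}\label{s4}

\subsection{Geometry and initial data}

Set $\xi:=x-x_0$ if $n=d$ and $\xi:=(x'-x_0',|x''|-|x_0''|)$ if $n>d$. Thus $\xi\in\R^d$ and $|\xi|=\dist(x,\Gamma)$. Fix $r_0\in(0,1)$ such that the tube $\{|\xi|\le3r_0\}$ lies in $\Omega$, and such that $4r_0<|x_0''|$ if $n>d$. Let $\mathcal T:=\{|\xi|\le r_0\}$.

In the larger tube an invariant function $F$ is a function of $\xi$. For $F\ge0$, its integrals with respect to $\mathrm dx$ and $\mathrm d\xi$ are comparable. Furthermore,
\begin{gather}
|\nabla F|=|\nabla_\xi F|,\qquad|\Delta F-\Delta_\xi F|\le C|\nabla F|,\label{d1}\\
\int_{B_R(x)}|F|\dd\bar x\le CR^{n-d}\int_{|\xi-\xi(x)|<R}|F|\dd\xi,\qquad x\in\mathcal T,\ R\le r_0 .\label{d2}
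\end{gather}

Let $r=r(x)$ be a smooth non-decreasing function of $|\xi|$ which equals $|\xi|$ in $\mathcal T$ and is constant for $|\xi|\ge2r_0$. For $0<\ell\le r_0$, we define smooth functions on $\bar\Omega$ by
\[
\varrho:=(\ell^2+r^2)^{1/2},\qquad V_\ell:=\ell^{-2}V(r/\ell),\qquad W_\ell:=W(r/\ell)-\gamma\ln\ell .
\]
They are constant near $\partial\Omega$. By \eqref{c2}, \eqref{d1}, and \eqref{d2}, uniformly in $\ell$,
\begin{gather}
\varrho^2V_\ell+|W_\ell+\gamma\ln\varrho|+\varrho|\nabla W_\ell|+\varrho|\Delta W_\ell+V_\ell|\le C,\label{d3}\\
\int_{\Omega\cap B_R(x)}\varrho^{-q}\dd\bar x\le C(q)R^n(R+\varrho(x))^{-q},\qquad x\in\Omega,\ R>0,\ 0\le q<d .\label{d4}
\end{gather}
Summing \eqref{d4} over dyadic radii, we find
\begin{equation}\label{d5}
\mathcal J_2(\varrho^{\kappa-2})\le C,\qquad\mathcal J_1(\varrho^{\kappa-2})\le C\varrho^{\kappa-1},\qquad\mathcal J_2(\varrho^{-2})\le C\varrho^{-1/2}.
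\end{equation}
We also recall the classical bounds on Neumann functions (see, e.g., \cite{Da,KLS}): if $\nabla F\cdot\mathbf n=0$ on $\partial\Omega$, then
\begin{equation}\label{d6}
|F|\le C\|F\|_1+C\mathcal J_2|\Delta F|,\qquad|\nabla F|\le C\mathcal J_1|\Delta F|,\qquad|F|\le C\mathcal J_2|\delta F-\Delta F| .
\end{equation}

Fix $\eta_0>0$ and a smooth invariant cutoff function $0\le\chi_0\le1$ which is supported in $\mathcal T$ and equals one for $r\le r_0/2$. For small $\ell_0>0$ and
\[
\psi\in\mathcal B:=\{\psi\in X_0:\|\psi\|_X\le\ell_0^{3\kappa}\},
\]
we denote by $\varrho_0$ the function $\varrho$ with $\ell=\ell_0$ and take
\begin{equation}\label{data}
\begin{aligned}
u^{in}&:=u_0+\eta_0\varrho_0^{2-d},\qquad v^{in}:=v_0+\chi_0V_{\ell_0}+\ell_0^{-2}\psi(\xi/\ell_0),\\
w^{in}&:=w_0+(\delta-\Delta)^{-1}(v^{in}-v_0),
\end{aligned}
\end{equation}
the inverse being taken with Neumann conditions.

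In the rest of the paper, $c$ and $C$ are positive constants which may depend on everything fixed so far. They do \emph{not} depend on $\ell_0$, on $\psi$, on time, or on the quantities $t_*$ and $j$ introduced below. The number $\ell_0$ is always assumed to be small enough.

As $X_0$ has finite dimension, $|\psi|\le C\ell_0^{3\kappa}$ and $\psi$ is supported in a fixed ball. Hence $v^{in}\ge v_0$, and the data \eqref{data} belong to $\mathcal I$. Also, $\nu\partial_tw(0)=\Delta w_0-\delta w_0+v_0$ does not depend on $(\ell_0,\psi)$. In view of \eqref{d5} and \eqref{d6}, there is $K>0$, independent of $(\ell_0,\psi)$, such that
\begin{equation}\label{d7}
|v^{in}-V_{\ell_0}|+\|\partial_tw(0)\|_\infty+w^{in}\le K\varrho_0^{\kappa-2}.
\end{equation}

The corresponding solution has $u>0$, and we define its scale $\ell=\ell(t)$ by
\begin{equation}\label{clock}
\frac1{\ell(t)^2}:=\frac1{\ell_0^2}+2\int_0^tu(s,x_0)\dd s,\qquad\sigma:=\ln\frac{\ell_0}\ell,\qquad a:=\sigma'=\ell^2u(t,x_0).
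\end{equation}
Henceforth $\varrho$, $V_\ell$, and $W_\ell$ are evaluated at $\ell(t)$. Note that $\varrho$ decreases with time, and that \eqref{c1} gives
\begin{equation}\label{d8}
\partial_tV_\ell=u(t,x_0)\,e^{W(r/\ell)}.
\end{equation}

Throughout the remainder of Section~\ref{s4}, we assume that $t_*\in(0,T_m)$ satisfies
\begin{equation}\label{H}
t_*\le1\quad\text{and}\quad|v-V_\ell|+|\partial_tw|+w\le2K\varrho^{\kappa-2}\ \text{ in }[0,t_*]\times\Omega .
\end{equation}
All estimates are on $[0,t_*]$. For integers $j\ge0$ we put
\[
\ell_j:=\ell_0e^{-j},\qquad I_j:=\{t\in[0,t_*]:j\le\sigma(t)\le j+1\}.
\]

\subsection{Pointwise estimates}

By \eqref{b0}, \eqref{d3}, and \eqref{H}, we have $|\Delta(w-W_\ell)|\le C\varrho^{\kappa-2}$ and $\|w-W_\ell\|_1\le C$. Therefore \eqref{d5} and \eqref{d6} give
\begin{equation}\label{e1}
|w-W_\ell|\le C,\qquad|\nabla(w-W_\ell)|\le C\varrho^{\kappa-1},\qquad c\varrho^{-\gamma}\le e^w\le C\varrho^{-\gamma}.
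\end{equation}
In particular $c\varrho_0^m\le z(0)\le C\varrho_0^m$, where
\[
m:=\gamma+2-d>2 .
\]
Using also Lemma~\ref{lemz} and $\|u(t)\|_1\le e^\lambda\|u^{in}\|_1$, we obtain
\begin{equation}\label{e2}
z+\|u\|_1+\varrho^2v+\varrho|\nabla w|\le C,\qquad\partial_tw\ge-C(1+|\ln\varrho|).
\end{equation}

\begin{lemma}\label{bar}
\begin{itemize}
\item[(a)] For each $\eta>0$ there is $c_\eta\in(0,1]$ such that $z\ge c_\eta r^{m+\eta}$.
\item[(b)] If $\alpha>2d/(d+2)$, then $u\le C(b)\varrho^{-b}$ for each $b>d/\alpha$.
\end{itemize}
\end{lemma}

\begin{proof}
For $q>2$, the function $r^q$ is of class $C^2$ and satisfies Neumann conditions. By \eqref{d1} and \eqref{e1},
\begin{equation}\label{e3}
\mathcal Lr^q=qr^{q-2}\big[q-m+\gamma-h(r/\ell)+O(r^\kappa)\big]\quad\text{in }\Omega .
\end{equation}

-- Case~(a). Let $q:=m+\eta$ and $\underline z:=Ae^{-\Lambda t}r^q$, with $A\in(0,1]$ so small that $\underline z(0)\le z(0)$. We have $\underline ze^w\le Cr^{2-d}$ and $h\le\gamma$, so that \eqref{H} and \eqref{e3} give
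\[
A^{-1}e^{\Lambda t}\,\mathcal P\underline z\le r^{q-2}\big[-q\eta-\Lambda r^2+Cr^\kappa+Cr^{2-(d-2)(\alpha-1)}\big].
\]
Since $(d-2)(\alpha-1)<2$, the bracket is negative in $\Omega$ for $\Lambda$ large. The comparison principle gives the claim.

-- Case~(b). Let $[0,t_1]\subset[0,t_*]$ be the largest interval on which $u(t,x_0)\le\ell^{-(d+2)/2}$. It is not reduced to a point, because $u^{in}(x_0)\le C\ell_0^{2-d}$. It suffices to consider $b\in(d/\alpha,(d+2)/2)$. Note that $b>2\ge d-2$. Choose $\eta>0$ such that
\[
q:=m-\eta>2,\qquad d+\eta<\alpha b,\qquad d-2+\eta\le b .
\]
Put $k:=\ell^{\gamma-b}$ and $\bar z:=Ae^{\Lambda t}(k+r^q)$. On $[0,t_1]$ we have $a\le\ell^{(2-d)/2}$, whence
\[
|k'|+k(1+|\ln\varrho|)\le C\ell^{\gamma-d}\le C\ell^{q-2}.
\]
By \eqref{e2},
\[
A^{-1}e^{-\Lambda t}\,\mathcal P\bar z\ge\Lambda r^q+\big[-\mathcal Lr^q-C(1+|\ln\varrho|)r^q-C\ell^{q-2}\big]+\mu A^{\alpha-1}k^\alpha e^{(\alpha-1)w}.
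\]
Owing to \eqref{e3} and $h(\infty)=\gamma$, there are $R_1$ large and $r_1$ small such that the bracket is non-negative for $R_1\ell\le r\le r_1$. For $r\ge r_1$ it is bounded, and is dominated by $\Lambda r^q$ if $\Lambda$ is large. For $r\le R_1\ell$ it is at least $-C\ell^{q-2}$, while the last term is at least
\[
cA^{\alpha-1}\ell^{\gamma-\alpha b}\ge cA^{\alpha-1}\ell^{q-2}.
\]
Thus $\mathcal P\bar z\ge0$ for $A$ large. As $m\ge\gamma-b$, we also have $\bar z(0)\ge z(0)$ for $A$ large. Hence
\[
u\le C\varrho^{-\gamma}(\ell^{\gamma-b}+r^q)\le C(b)\varrho^{-b}\quad\text{on }[0,t_1].
\]
Applying this to one fixed $b<(d+2)/2$ shows that $t_1=t_*$ for small $\ell_0$. The smallness required of $\ell_0$ is therefore independent of $b$.
\end{proof}

We next use local parabolic regularity. Let $Q_R:=((t-R^2)_+,t]\times B_R(x)$, and let $U\ge0$ solve $\partial_tU=\mathrm{div}(\nabla U-U\mathbf b)+fU$ in $Q_{2R}$, with $R|\mathbf b|+R^2f_+\le A$. Then
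\begin{equation}\label{e4}
\sup_{Q_R}U\le C(A)\Big(R^{-n-2}\iint_{Q_{2R}}U+\sup_{B_{2R}(x)}U(0)\Big).
\end{equation}
If also $R^2|f|\le A$, the H\"older seminorm of exponent $1/2$ satisfies
\begin{equation}\label{e5}
R^{1/2}[U(t)]_{1/2,B_{R/2}(x)}\le C(A)\Big(\sup_{Q_R}U+R\sup_{B_R(x)}|\nabla U(0)|\Big).
\end{equation}
The first estimate is the local maximum principle \cite[Chapter~VI]{Li}. The second follows from Duhamel's formula for the heat equation after a cutoff.

Fix $c_0\in(0,1/4)$ such that $\varrho(t,x)/2\le\varrho(t,\cdot)\le2\varrho(t,x)$ in the ball of centre $x$ and radius $2c_0\varrho(t,x)$. We define
\[
\mathcal M(t):=\sup_{x\in\mathcal T}\Big\{\varrho^2u(t,x)+\varrho^{5/2}[u(t)]_{1/2,B_{c_0\varrho/2}(x)}\Big\},\qquad\varrho=\varrho(t,x).
\]

\begin{lemma}\label{reg}
For $R\le r_0$ and $j\ge0$,
\begin{gather}
u\le C\varrho^{-3},\qquad\int_{\{r\le R\}}u\dd x\le CR^{d-3},\label{e6}\\
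|\partial_tw|\le\|\partial_tw(0)\|_\infty+C\min\big\{\varrho^{-1},t^{1/4}\varrho^{-3/2}\big\},\label{e7}\\
\int_{I_j}\mathcal M\dd t\le C|\ln\ell_j| .\label{e8}
\end{gather}
\end{lemma}

\begin{proof}
Outside $\mathcal T$ we have $u\le Ce^w\le C$. For $x\in\mathcal T$, \eqref{e4} applies to $u$ with $R=c_0\varrho(t,x)$, by \eqref{e2} and the monotonicity of $\varrho$ in time. The initial terms are controlled by
\[
\varrho^2u^{in}+\varrho^3|\nabla u^{in}|\le C .
\]
If $d=3$, then \eqref{e6} follows from \eqref{e4}, \eqref{d2}, and the bound on $\|u\|_1$. If $d=4$, it follows from Lemma~\ref{bar}~(b), since $4/\alpha<3$.

In both cases, for $s\le t$, $x\in\Omega$, and $R>0$,
\begin{equation}\label{e9}
\int_{\Omega\cap B_R(x)}(u+v)(s)\dd\bar x\le CR^n(R+\varrho(t,x))^{-3}.
\end{equation}
For $v$, and for $u$ when $d=4$, this is a consequence of \eqref{d4}. For $u$ when $d=3$, we use \eqref{e6} if $R\le c_0\varrho(t,x)$. Otherwise we use \eqref{d2}, the bound on $\|u\|_1$, and the boundedness of $u$ outside $\mathcal T$.

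Now $\partial_tw$ is a mild solution to $\nu\partial_t(\partial_tw)=\Delta\partial_tw-\delta\partial_tw+u-v$. By \eqref{heat} and \eqref{e9},
\[
|\partial_tw(t,x)|\le\|\partial_tw(0)\|_\infty+C\int_0^t(\sqrt s+\varrho(t,x))^{-3}\dd s,
\]
which gives \eqref{e7}.

Next, $\varrho^2u^{\alpha-1}\le C$. This follows from \eqref{e6} if $d=3$, and from Lemma~\ref{bar}~(b) and $4(\alpha-1)/\alpha<2$ if $d=4$. Thus \eqref{e5} applies as well. Together with \eqref{e4} and \eqref{d2}, it gives
\[
\mathcal M(t)\le C+C\sum_RR^{-d}\int_{(t-R^2)_+}^t\int_{\{r\le4R\}}u\dd x\dd s,\qquad t\in I_j,
\]
where the sum is over the dyadic numbers $R\in[\ell_j/(2e),2r_0]$. There are at most $C|\ln\ell_j|$ of them. Since $\int_0^{t_*}u\dd s\le e\,v(t_*)\le Cr^{-2}$, the integral over $I_j$ of each term is at most
\[
CR^{2-d}\int_{\{r\le4R\}}r^{-2}\dd x\le C .
\]
This proves \eqref{e8}.
\end{proof}

\subsection{The time spent at each scale}

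The next two lemmas rest on the same two tools. The first is the identity
\begin{equation}\label{f1}
\begin{aligned}
\ddt\int_\Omega\chi^2e^w\Psi(z)\dd x={}&-\int_\Omega e^w\nabla z\cdot\nabla\big(\chi^2\Psi'(z)\big)\dd x+\int_\Omega\chi^2\Psi'(z)(\lambda u-\mu u^\alpha)\dd x\\
&+\int_\Omega\chi^2e^w\big(\Psi(z)-z\Psi'(z)\big)\partial_tw\dd x .
\end{aligned}
\end{equation}
It follows from \eqref{a1a} whenever $\Psi'$ is locally Lipschitz and $\chi$ is smooth and independent of time.

The second is a Hardy-Poincar\'e inequality. Let $F$ be invariant, let $\bar F$ be its mean value over $\{|\xi|<\ell\}$ with respect to $\mathrm d\xi$, and let $\ell\le R\le r_0$. Then
\begin{equation}\label{f2}
\int_{|\xi|<R}\varrho^{-\gamma-2}|F-\bar F|^2\dd\xi\le C\int_{|\xi|<R}\varrho^{-\gamma}|\nabla F|^2\dd\xi .
\end{equation}
To see this, we may assume $\ell=1$ and $\bar F=0$ by scaling and translation. The Poincar\'e and trace inequalities control $F$ in $L_2$ of the unit ball and of the unit sphere. Along each ray, an integration by parts and Young's inequality give
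\[
\int_1^Rs^{-m-1}F^2\dd s\le CF(1)^2+C\int_1^Rs^{1-m}|\partial_sF|^2\dd s .
\]
Integration over the unit sphere yields \eqref{f2}.

\begin{lemma}\label{flux}
For each $\beta\in(0,\beta_*)$, there holds $|I_j|\le C(\beta)\ell_j^\beta$ for all $j\ge0$.
\end{lemma}

\begin{proof}
As $|I_j|\le1$, we may assume that $\ell_j$ is smaller than a constant depending on $\beta$. Pick $b\in(2+\beta,2+\beta_*)$. Then $\alpha b<d$ and $d-b>b-2>\beta$, and we choose
\[
0<\eta<\min\{d-\alpha b,\ d-b-\beta\}.
\]
Let $k:=\ell_j^{\gamma-b}$ and $F:=\min\{z,k\}$. We use \eqref{f1} with $\chi=1$, $\Psi(0)=0$, and $\Psi'(z)=(1-z/k)_+$. Both $\Psi$ and $\Psi-z\Psi'$ take their values in $[0,k/2]$. By \eqref{e2}, on $I_j$,
\[
\frac1k\int_\Omega e^w|\nabla F|^2\dd x\le\ddt\int_\Omega e^w\Psi(z)\dd x+Ck|\ln\ell_j|\int_\Omega e^w\dd x+\mu k^\alpha\int_\Omega e^{\alpha w}\dd x .
\]
Since $\gamma>d$, \eqref{e1} gives $\int_\Omega e^{qw}\dd x\le C\ell_j^{d-q\gamma}$ for $q\in\{1,\alpha\}$. Hence
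\begin{equation}\label{f3}
\frac1k\int_{I_j}\int_\Omega e^w|\nabla F|^2\dd x\dd t\le C\ell_j^{d-b}+C|I_j|\ell_j^{d-\alpha b}.
\end{equation}

We split $I_j$ into two parts. At times when $\bar F>k/2$, we have $\mathcal M\ge c\ell_j^{2-b}$. By \eqref{e8}, these times have measure at most $C\ell_j^{b-2}|\ln\ell_j|$.

At the other times we use Lemma~\ref{bar}~(a). It shows that $F=k$ for $r\ge R:=(k/c_\eta)^{1/(m+\eta)}$. Here $\ell_j\le R\le r_0/2$, because $0<\gamma-b<m$ and $\ell_j$ is small. We apply \eqref{f2} on $\{|\xi|<r_0\}$ and keep only the shell $\{R<|\xi|<2R\}$ on the left. This gives
\[
\frac1k\int_\Omega e^w|\nabla F|^2\dd x\ge ckR^{-m}=c\,c_\eta R^\eta\ge c\ell_j^\eta .
\]
Combining the two cases with \eqref{f3}, we arrive at
\[
|I_j|\le C\ell_j^{b-2}|\ln\ell_j|+C\ell_j^{d-b-\eta}+C|I_j|\ell_j^{d-\alpha b-\eta}.
\]
The last term is absorbed by the left-hand side, and the lemma follows.
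\end{proof}

\subsection{Relaxation towards a multiple of $e^w$}

We define
\[
E(t,x):=u(t,x)-u(t,x_0)\,e^{w(t,x)-w(t,x_0)} .
\]

\begin{lemma}\label{mix}
For $j\ge0$, there holds $\displaystyle\int_{I_j}\big(1+\|\varrho^2E\|_\infty\big)\dd t\le C\ell_j^{4\kappa}$.
\end{lemma}

\begin{proof}
Let $R:=\ell_j^{\beta_*/4}$. Then $2R\le r_0$, $\ell_j\le R^4$, and $|I_j|\le CR^2$ by Lemma~\ref{flux}. We work on $I_j$.

\emph{Step 1: local dissipation.} Let $k:=\ell_j^\gamma$, so that $ke^w\le C$. Take
\[
\Psi(z):=(z+k)\ln(1+z/k)-z .
\]
Then $0\le\Psi\le z\Psi'$ and $\Psi''=1/(z+k)$, while $0\le\Psi'(z)\le C|\ln\ell_j|$ by \eqref{e2}. Let $0\le\chi\le1$ equal one for $r\le R$ and zero for $r\ge2R$, with $|\nabla\chi|\le C/R$. The damping term in \eqref{f1} is non-positive. By Young's inequality, \eqref{e2}, and \eqref{e6},
\[
\ddt\int_\Omega\chi^2e^w\Psi(z)\dd x+\frac12\int_\Omega\chi^2e^w\frac{|\nabla z|^2}{z+k}\dd x\le C\frac{|\ln\ell_j|^2}{R^2}\int_{\{r\le2R\}}(u+1)\dd x\le C|\ln\ell_j|^2R^{d-5}.
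\]
Also, $0\le\int_\Omega\chi^2e^w\Psi(z)\dd x\le C|\ln\ell_j|R^{d-3}$. Hence $F:=\sqrt{z+k}$ satisfies
\begin{equation}\label{g1}
\int_{I_j}\int_{|\xi|<R}\varrho^{-\gamma}|\nabla F|^2\dd\xi\dd t\le C|\ln\ell_j|^2R^{d-3}.
\end{equation}

\emph{Step 2: an integral estimate.} Set
\[
\tilde E:=e^w(F^2-\bar F^2)=u-(\bar F^2-k)e^w,\qquad Z(t):=\int_{|\xi|<R}\varrho^{2-d}|\tilde E|\dd\xi .
\]
By \eqref{e1} and the definition of $\mathcal M$,
\begin{equation}\label{g2}
k\le\bar F^2\le C\ell^{\gamma-2}(1+\mathcal M).
\end{equation}
We have $|F^2-\bar F^2|\le R^{1/2}\bar F^2+2R^{-1/2}|F-\bar F|^2$. Moreover $\varrho^{4-d}\le CR^{4-d}$ for $r\le R$, because $d\le4$. Thus \eqref{f2} and \eqref{g2} give
\[
Z\le CR^{1/2}(1+\mathcal M)+CR^{7/2-d}\int_{|\xi|<R}\varrho^{-\gamma}|\nabla F|^2\dd\xi .
\]
By \eqref{e8} and \eqref{g1}, $\int_{I_j}Z\dd t\le CR^{1/2}|\ln\ell_j|^2$.

\emph{Step 3: a uniform estimate.} Let $\theta:=R^{1/10}$ and $r(x)\le R/2$. Consider the ball of $\R^d$ with centre $\xi(x)$ and radius $\theta\varrho$, where $\varrho=\varrho(t,x)$. On this ball, the H\"older seminorm of $\tilde E$ is at most $C(1+\mathcal M)\varrho^{-5/2}$, by \eqref{e1}, \eqref{e2}, and \eqref{g2}. Comparing $\tilde E(t,x)$ with its mean value over the ball, we obtain
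\[
\varrho^2|\tilde E(t,x)|\le C\theta^{-d}Z+C\theta^{1/2}(1+\mathcal M).
\]
Since $E=\tilde E-\tilde E(t,x_0)e^{w-w(t,x_0)}$ and $\varrho^2e^{w-w(t,x_0)}\le C\ell^2(\ell/\varrho)^{\gamma-2}$, the same bound holds for $\varrho^2|E|$ when $r\le R/2$. When $r\ge R/2$, \eqref{e6} gives $\varrho^2|E|\le C/R+Ca(\ell_j/R)^2$. As $\int_{I_j}a\dd t\le1$, we conclude that
\[
\int_{I_j}\big(1+\|\varrho^2E\|_\infty\big)\dd t\le CR^{1/20}|\ln\ell_j|^2=C\ell_j^{\beta_*/80}|\ln\ell_j|^2,
\]
and \eqref{c4} completes the proof.
\end{proof}

\section{Blowing-up solutions}\label{s5}

\subsection{The rescaled perturbation}

With $y=\xi/\ell$, we introduce
\[
g(t,y):=\ell^2(v-V_\ell)(t,\ell y)\,\mathbf 1_{\{\ell|y|<r_0\}},\qquad N(t):=\sup_{s\le t}\frac{\|g(s)\|_X}{\ell(s)^{2\kappa}},
\]
and $\phi:=w-w(t,x_0)-W(r/\ell)$. By \eqref{data},
\begin{equation}\label{h0}
g(0)=\psi+g_0,\qquad\|g_0\|_X\le C\ell_0^{1/2},
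\end{equation}
where $g_0$ does not depend on $\psi$. By \eqref{b0} and \eqref{d8},
\begin{equation}\label{h1}
\partial_t(v-V_\ell)=a\ell^{-2}e^{W(r/\ell)}(e^\phi-1)+E-v .
\end{equation}
Define $\mathcal R(t)\in X$ by
\[
\mathcal R:=ae^W\big[(e^\phi-1)\mathbf 1_{\{\ell|y|<r_0\}}-\mathcal Kg\big]+\ell^2(E-v)\mathbf 1_{\{\ell|y|<r_0\}},
\]
where $\phi$, $E$, and $v$ are evaluated at $\xi=\ell y$. Integrating \eqref{h1} in time and rescaling, we find
\[
g(t)=S_0(\sigma(t))g(0)+\int_0^tS_0(\sigma(t)-\sigma(s))\big[\sigma'e^W\mathcal Kg+\mathcal R\big](s)\dd s .
\]
With $\sigma$ as the time variable, this is equivalent to
\begin{equation}\label{h2}
g(t)=S(\sigma(t))g(0)+\int_0^tS(\sigma(t)-\sigma(s))\mathcal R(s)\dd s .
\end{equation}

\begin{proposition}\label{key}
Let $\ell_0$ be small, $\psi\in\mathcal B$, and $t_*\in(0,T_m)$ with $N(t_*)\le2$. Then \eqref{H} holds, $t_*\le C\ell_0^{4\kappa}$, and
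\begin{equation}\label{h3}
\int_{I_j}\|\mathcal R\|_X\dd t\le C\ell_j^{4\kappa},\qquad j\ge0 .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{d7}, \eqref{H} holds for short times. By continuity, it suffices to assume \eqref{H}, derive the other two claims, and show that the inequalities in \eqref{H} are strict. Summing the estimate of Lemma~\ref{mix} over $j$ already gives $t_*\le C\ell_0^{4\kappa}<1$.

Let $\tilde v:=(v-V_\ell)\mathbf 1_{\{|\xi|<r_0\}}$, so that $\mathcal K\tilde v(\xi)=\mathcal Kg(\xi/\ell)$, and let $H:=\phi-\mathcal K\tilde v$. By \eqref{e1}, $\phi$ is bounded in $\Omega$. By \eqref{H}, $\mathcal K\tilde v$ is bounded for $|\xi|<r_0$. In this ball, \eqref{b0}, \eqref{d1}, \eqref{e1}, \eqref{e2}, and \eqref{e7} give
\[
|\Delta_\xi H|=|\Delta_\xi w+v|\le\nu|\partial_tw|+\delta w+C|\nabla w|\le C/|\xi| .
\]
The right-hand side belongs to $L_{2d/3}$ of the ball, and $H(0)=0$. Interior elliptic regularity and Sobolev's embedding therefore yield $|H|\le C|\xi|^{1/2}$ for $|\xi|<r_0$. Together with \eqref{c3} and $N\le2$, this shows that
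\begin{equation}\label{h4}
|\phi|\le C\ell^{2\kappa}(r/\ell)^{1/2}\quad\text{in }\Omega,
\end{equation}
the bound being trivial outside $\mathcal T$.

For $\ell|y|<r_0$, we deduce that $|e^\phi-1-\mathcal Kg|\le C\phi^2+|H|\le C\ell^{4\kappa}\langle y\rangle$. For $\ell|y|\ge r_0$, we have $|\mathcal Kg|\le C\ell^{2\kappa}|y|^{1/2}\le C\ell^{4\kappa}|y|$. Since $\langle y\rangle e^W$ and $\langle y\rangle^{-2}$ belong to $X$,
\[
\|\mathcal R\|_X\le C\big(a\ell^{4\kappa}+\|\varrho^2E\|_\infty+1\big),
\]
and \eqref{h3} follows from Lemma~\ref{mix}.

It remains to improve \eqref{H}. For $s\le t$ we have $\varrho(s)^{-2}\le\ell(s)^{-\kappa}\varrho(t)^{\kappa-2}$. Hence, by \eqref{h1}, \eqref{h4}, and Lemma~\ref{mix},
\begin{align*}
|(v-V_\ell)(t)-(v^{in}-V_{\ell_0})|&\le C\varrho(t)^{\kappa-2}\int_0^t\ell^{-\kappa}\big(a\ell^{2\kappa}+\|\varrho^2E\|_\infty+1\big)\dd s\\
&\le C\ell_0^\kappa\varrho(t)^{\kappa-2}.
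\end{align*}
Moreover, \eqref{e7} and $t\le C\ell_0^{4\kappa}$ give
\[
|\partial_tw|+w\le\|\partial_tw(0)\|_\infty+w^{in}+C\ell_0^\kappa\varrho^{-3/2}.
\]
Recalling \eqref{d7}, we end up with
\[
|v-V_\ell|+|\partial_tw|+w\le(K+C\ell_0^\kappa)\varrho^{\kappa-2}<2K\varrho^{\kappa-2}.\qedhere
\]
\end{proof}

\subsection{Selection of the initial data}

\begin{proposition}\label{shoot}
For each small $\ell_0$ there is $\psi\in\mathcal B$ such that $N\le2$ on $[0,T_m)$.
\end{proposition}

\begin{proof}
Suppose on the contrary that, for every $\psi\in\mathcal B$, the function $N$ exceeds $2$ before $T_m$. Let $\vartheta:[0,\infty)\to[0,1]$ be continuous, equal to one on $[0,1]$ and to zero on $[2,\infty)$. Define $\Theta(\psi)\in X_0$ by
\[
P\Theta(\psi):=-Pg_0-\int_0^{T_m}\vartheta(N(s))\,S(-\sigma(s))P\mathcal R(s)\dd s .
\]

The map $\Theta$ is continuous. Indeed, given $\psi$, pick $t_2<T_m$ with $N(t_2)>2$. By Proposition~\ref{loc}, the same inequalities hold for nearby parameters. For these the integral is thus taken over $[0,t_2]$, where $\ell$, $N$, and $\mathcal R$ depend continuously on $(t,\psi)$.

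By Lemma~\ref{lemS}, \eqref{h0}, and Proposition~\ref{key},
\[
\|\Theta(\psi)\|_X\le C\ell_0^{1/2}+C\sum_{j\ge0}e^{\kappa j}\ell_j^{4\kappa}\le C\ell_0^{4\kappa}\le\ell_0^{3\kappa}.
\]
Brouwer's theorem provides a fixed point $\psi\in\mathcal B$ of $\Theta$.

For this $\psi$ we have $N(0)\le C\ell_0^\kappa<1$, so there is a first time $t_1$ with $N(t_1)=1$. For $t\le t_1$, \eqref{h2} and the fixed point equation give
\[
Pg(t)=-\int_t^{T_m}\vartheta(N(s))\,S(\sigma(t)-\sigma(s))P\mathcal R(s)\dd s .
\]
By \eqref{h3}, Lemma~\ref{lemS}, and $\omega>4\kappa$,
\begin{align*}
\|Pg(t)\|_X&\le C\sum_{j\ge\sigma(t)-1}e^{\kappa(j-\sigma(t))}\ell_j^{4\kappa}\le C\ell(t)^{4\kappa},\\
\|(1-P)g(t)\|_X&\le Ce^{-\omega\sigma(t)}\ell_0^{3\kappa}+C\sum_{j\le\sigma(t)}e^{-\omega(\sigma(t)-j)}\ell_j^{4\kappa}\le C\ell(t)^{3\kappa}.
\end{align*}
Thus $N(t_1)\le C\ell_0^\kappa<1$, a contradiction.
\end{proof}

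\begin{proof}[Proof of Theorem~\ref{th2}]
For small $\ell_0$, we have $0\le v^{in}-v_0\le C|\xi|^{-2}\mathbf 1_{\mathcal T}$, with a constant independent of $r_0$. Since $2p<d$, both $\|v^{in}-v_0\|_p$ and $\|w^{in}-w_0\|_{W_p^2}$ are less than $\tau/3$ if $r_0$ is small. Since $(d-2)p<d$, we may then choose $\eta_0$ such that $\|u^{in}-u_0\|_p<\tau/3$ for all $\ell_0$. We finally take $\ell_0$ small and $\psi$ as in Proposition~\ref{shoot}. By Proposition~\ref{key}, $T_m\le C\ell_0^{4\kappa}<\tau$, and the estimates of Section~\ref{s4} hold on $[0,T_m)$. This proves \eqref{a3}.

-- Part~(a). The three estimates follow from \eqref{H}, \eqref{e1}, and \eqref{e6}, after returning to the original units. As $u\le C\ell^{-3}$, Proposition~\ref{loc} forces $\ell(t)\to0$ as $t\to T_m$. By \eqref{clock}, $u(\cdot,x_0)$ is then unbounded. By invariance, each point of $\Gamma$ is a blowup point, and \eqref{e6} shows that there are no others.

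-- Part~(b). The bound in $L_q(\Omega)$ follows from Lemma~\ref{bar}~(b). In the present case $\beta_*=d/\alpha-2$. Summation in Lemma~\ref{flux} gives $T_m-t\le C(\beta)\ell(t)^\beta$ for every $\beta\in(0,\beta_*)$. Conversely, for every $b>d/\alpha$, Lemma~\ref{bar}~(b) gives
\[
(\ell^{b-2})'=-(b-2)\ell^bu(t,x_0)\ge-C(b),
\]
so that $\ell(t)^{b-2}\le C(b)(T_m-t)$. Therefore
\[
\lim_{t\to T_m}\frac{\ln\ell(t)}{\ln(T_m-t)}=\frac\alpha{d-2\alpha}.
\]
By \eqref{H}, $\|v\|_\infty$ is comparable to $\ell^{-2}$, which gives the rate for $v$. The upper limit for $u$ is at most $d/(d-2\alpha)$ by Lemma~\ref{bar}~(b). If it were smaller, \eqref{clock} would bound $\ell^{-2}$ by $C(T_m-t)^{-q}$ with some $q<2\alpha/(d-2\alpha)$, contradicting the rate of $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}~(b)]
If $n=3$, or if $n=4$ and $\alpha>4/3$, we apply Theorem~\ref{th2} with $d=n$. If $n\ge4$ and $\Omega$ is a ball, which we centre at the origin, we apply it with $d=3$ when $\alpha<3/2$ and with $d=4$ when $3/2\le\alpha<2$.
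\end{proof}

\section{Related questions}\label{s6}

Three questions are left open. The first concerns $n\ge5$, $\alpha=2$, and $\mu D\le(n-4)/(n-2)$. All solutions are then global, but we do not know whether some of them are unbounded, as happens in the planar model without damping \cite{TW,La}. The second is whether the symmetry assumption on $\Omega$ can be removed when $n\ge5$, or when $n=4$ and $\alpha\le4/3$. The third is stability. The proof uses no information on the range of $P$ other than its finite dimension, and it does not show that the data leading to blowup contain an open set.

\end{document}
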